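\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf The universal property and the characterization of\\[2pt]
twisted tensor products of nonlocal vertex algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the main results of Li and Sun on twisted tensor
products of nonlocal vertex algebras. The universal property follows from
three applications of weak associativity, and the characterization needs
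only one more. We also show that one assertion of the original
characterization, the injectivity of the multiplication map, is false as
stated. We prove all of its other assertions under the original
hypotheses, and we determine exactly when injectivity holds.
\end{abstract}

\section{Introduction}

Suppose that an associative algebra has subalgebras $A$ and $B$, and that
each product $ba'$ with $b\in B$, $a'\in A$ can be rewritten as
$\sum_i a^{i}b^{i}$ with $a^{i}\in A$, $b^{i}\in B$. Then
\begin{equation}\label{classical}
(ab)(a'b')=\sum_i(aa^{i})(b^{i}b').
\end{equation}
This formula is the source of the twisted tensor product $A\ot_RB$, of its
universal property, and of its characterization by factorization (see
\cite{csv}, \cite{majid}).

Nonlocal vertex algebras, or field algebras (see \cite{li-g1}, \cite{bk}),
play the role of associative algebras in vertex algebra theory. Li and Sun
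\cite{ls} proved three theorems on their twisted tensor products; we use
the numbering of the arXiv version. Their Theorem 2.4 constructs
$U\ot_RV$ from a twisting operator $R(x)$. Their Theorem 2.7 is a
universal property. Their Theorem 2.10 states that if a non-degenerate
nonlocal vertex algebra $K$ is generated by two suitably commuting
subalgebras $U$ and $V$, then the commutation relation determines a
twisting operator, and $u\ot v\mapsto u_{-1}v$ is an isomorphism from
$U\ot_RV$ to $K$.

The construction is a direct calculation, and most of the work lies in the
other two theorems. In \cite{ls} the universal property is checked on
generators, by means of a result on vacuum-like vectors and a result that
converts skew symmetry into $\mathcal{S}$-locality (Lemma 6.1 and
Proposition 5.2 of \cite{li-qva1}). The characterization uses, in
addition, a second form of the associativity axiom from \cite{ltw} and a
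reordering of products of three vertex operators.

In this paper we dispense with these tools and prove the analogue of
(\ref{classical}) directly. The only device is that an explicit formula
for one side of weak associativity gives the other side by re-expansion.
The two main axioms of a twisting operator then turn out to be identities
that we already have. One is the commutation relation applied to a vector
of $U$, and the other is weak associativity for a triple in
$V\times V\times U$. The only facts quoted without proof are the standard
translation formulas (\ref{translation}).

We obtain Theorems 2.4 and 2.7 of \cite{ls} in full. For the former we keep
the calculation of Li and Sun in a condensed form; the simplification
concerns the universal property and the characterization. Theorem 2.10 of
\cite{ls} cannot be proved as it stands, because its injectivity assertion
fails for the algebra of differential polynomials. We prove the rest of
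that theorem, together with a necessary and sufficient condition for
injectivity. The condition holds whenever $U$ has a conformal vector.

Several ingredients are borrowed. The description of associativity by two
expansions of one series is standard (cf.\ \cite{fhl}, \cite{fb}). Formula
(\ref{A}) is the case we need of the result on vacuum-like vectors in
\cite{li-qva1}. Using non-degeneracy to deduce identities between tensors
is an idea of Etingof and Kazhdan \cite{ek}, also followed in \cite{ls}.
The construction of \cite{ls} has since been iterated \cite{sun}, carried
over to the $\hbar$-adic setting \cite{kong1}, and treated together with
twistors (see \cite{kong2}). We know of no other proof of the universal
property or of the characterization, and of no earlier correction to the
latter.

Section 2 contains the construction and the universal property, Section 3
the characterization, and Section 4 the counterexample.

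\section{Twisted tensor product and its universal property}

In this section we first fix notation and record a lemma on expansions.
We then construct the twisted tensor product and prove its universal
property.

All vector spaces are over $\C$. We write
$W((x,y,z))=W[[x,y,z]][x^{-1},y^{-1},z^{-1}]$, and similarly for two
variables. A binomial is expanded in nonnegative powers of its second
summand. Thus $F\in W((x,y,z))$ has two expansions
$$F(x,y,x+y)\in W((x))((y)),\qquad F(x,y,y+x)\in W((y))((x)),$$
and both substitutions respect products. For series $A$ and $B$ in $x,y$,
we write $A\sim B$ if $pA=pB$ for some nonzero polynomial $p(x,y)$.

\begin{lem}\label{expand}
Let $A\in W((x))((y))$ and $B\in W((y))((x))$. For $F\in W((x,y,z))$,
consider the equations
\begin{equation}\label{two}
A=F(x,y,x+y),\qquad B=F(x,y,y+x).
\end{equation}
{\rm (a)} Some $F$ satisfies both equations if and only if
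$(x+y)^lA=(x+y)^lB$ for some $l\ge0$.

\noindent
{\rm (b)} If $A\sim B$, then any $F$ that satisfies one equation satisfies
the other.
\end{lem}

\begin{proof}
Given $F$, choose $l$ so that $z^lF$ has no negative powers of $z$. Then
$(x+y)^lF(x,y,x+y)=(x+y)^lF(x,y,y+x)$, which gives ``only if'' in (a). If
$pA=pB$, it also gives
$$p\,(x+y)^l\bigl(A-F(x,y,x+y)\bigr)=p\,(x+y)^l\bigl(B-F(x,y,y+x)\bigr).$$
This proves (b), since $W((x))((y))$ and $W((y))((x))$ are vector spaces
over the fields $\C((x))((y))$ and $\C((y))((x))$. Finally, if
$(x+y)^lA=(x+y)^lB$, this series lies in both spaces, hence in $W((x,y))$,
and we may take $F=z^{-l}(x+y)^lA$.
\end{proof}

A \emph{nonlocal vertex algebra} consists of a vector space $K$, a nonzero
vector $\vac$, and a linear map $Y(x):K\ot K\to K((x))$, written
$a\ot b\mapsto Y(a,x)b=\sum_na_nb\,x^{-n-1}$. One requires
$Y(\vac,x)a=a$, $Y(a,x)\vac\in a+xK[[x]]$, and \emph{weak associativity}:
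for each triple $(a,b,c)$ there is $l\ge 0$ with
\begin{equation}\label{assoc}
(x+y)^lY(a,x+y)Y(b,y)c=(x+y)^lY(Y(a,x)b,y)c.
\end{equation}
By \emph{re-expansion} we mean the use of Lemma \ref{expand}(b) with
$A=Y(a,x+y)Y(b,y)c$ and $B=Y(Y(a,x)b,y)c$.

The operator $\D a=a_{-2}\vac$ satisfies (see \cite{li-g1}, or Section 2
of \cite{li-qva1})
\begin{equation}\label{translation}
Y(a,x)\vac=e^{x\D}a,\qquad
e^{y\D}Y(a,x)e^{-y\D}=Y(e^{y\D}a,x)=Y(a,x+y).
\end{equation}
We write $a\cdot b=a_{-1}b$ and extend this product bilinearly to series.
By (\ref{translation}), $\D$ is a derivation of it.

Let $U$ and $V$ be nonlocal vertex algebras. Throughout, the letters $u$
and $v$, with or without primes and superscripts, denote vectors of $U$
and of $V$. For any linear map $R(x):V\ot U\to U\ot V\ot\C((x))$ we put
$$T(x)=R(-x),\qquad Y_R(x)=(Y(x)\ot Y(x))T^{23}(x),$$
where superscripts on $T$ indicate tensor positions. Explicitly, if
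\begin{equation}\label{Tsum}
T(x)(v\ot u')=\sum_iu^{i}\ot v^{i}\ot g_i(x)
\end{equation}
(a finite sum), then
\begin{equation}\label{YR}
Y_R(u\ot v,x)(u'\ot v')=\sum_ig_i(x)\,Y(u,x)u^{i}\ot Y(v^{i},x)v'
\ \in(U\ot V)((x)).
\end{equation}

The following is Definition 2.2 of \cite{ls}, written in terms of $T$:

\begin{de}
The map $R(x)$ is a \emph{twisting operator} if
\begin{align}
&T(x)(v\ot\vac)=\vac\ot v,\qquad T(x)(\vac\ot u)=u\ot\vac,\label{H0}\\
&T(x)(1\ot Y(y))=(Y(y)\ot1)T^{23}(x)T^{12}(x-y),\label{H1}\\
&T(y)(Y(x)\ot1)=(1\ot Y(x))T^{12}(y+x)T^{23}(y).\label{H2}
\end{align}
\end{de}

\begin{thm}[{\cite[Theorem 2.4]{ls}}]\label{construction}
If $R(x)$ is a twisting operator, then $(U\ot V,Y_R,\vac\ot\vac)$ is a
nonlocal vertex algebra, denoted by $U\ot_RV$. The maps
$u\mapsto u\ot\vac$ and $v\mapsto\vac\ot v$ embed $U$ and $V$ as
subalgebras.
\end{thm}

\begin{proof}
If $v=\vac$ or $u'=\vac$, then by (\ref{H0}) the right side of (\ref{YR})
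is $Y(u,x)u'\ot Y(v,x)v'$. This gives the two vacuum axioms, the two
embeddings, and
\begin{equation}\label{uv}
Y_R(u\ot\vac,x)(\vac\ot v)=e^{x\D}u\ot v.
\end{equation}
Put $P=Y(x+y)(1\ot Y(y))$ and $Q=Y(y)(Y(x)\ot1)$, and define $P_R,Q_R$
in the same way from $Y_R$. For $t\in(U\ot V)^{\ot3}$ we have a finite sum
$$T^{34}(z)T^{23}(x)T^{45}(y)\,t=\sum_j\alpha_j\ot\beta_j\ot h_j
\ \in U^{\ot3}\ot V^{\ot3}\ot\C((x,y,z)).$$
Move the outer $T$ past the inner $Y$, using (\ref{H1}) with $x+y$ in
place of $x$ for $P_R$, and (\ref{H2}) for $Q_R$. As $T^{23}(x)$ commutes
with $T^{45}(y)$, we get
$$P_Rt=\sum_jh_j(x,y,x+y)\,P\alpha_j\ot P\beta_j,\qquad
Q_Rt=\sum_jh_j(x,y,y+x)\,Q\alpha_j\ot Q\beta_j.$$
By Lemma \ref{expand}(a), $P\alpha_j$ and $Q\alpha_j$ are the two
expansions of some $F_j$, and $P\beta_j$ and $Q\beta_j$ are those of some
$G_j$. So $P_Rt$ and $Q_Rt$ are the two expansions of
$\sum_jh_jF_j\ot G_j$, and the same lemma gives weak associativity.
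\end{proof}

Now let $\psi_1:U\to K$ and $\psi_2:V\to K$ be homomorphisms, not
necessarily injective. They commute with $Y$ and $\D$, and in formulas
that take place in $K$ we write $u,v$ for $\psi_1(u),\psi_2(v)$. Assume
that
\begin{equation}\label{regular}
Y(u,x)v\in K[[x]]\qquad\text{for all }u\in U,\ v\in V.
\end{equation}
Then (\ref{translation}) gives an identity in $K[[x,y]]$,
\begin{equation}\label{shift}
Y(u,x+y)e^{y\D}v=e^{y\D}Y(u,x)v,
\end{equation}
in which linear substitutions are allowed. In particular,
$u\cdot e^{x\D}v=e^{x\D}Y(u,-x)v$. Define $\psi:U\ot V\to K$ and a
$\C((x))$-linear map $E(x):U\ot V\ot\C((x))\to K((x))$ by
\begin{equation}\label{E}
\psi(u\ot v)=u\cdot v,\qquad
E(x)(u\ot v)=u\cdot e^{x\D}v=e^{x\D}Y(u,-x)v.
\end{equation}

The following analogue of (\ref{classical}) is the key step. It does not
assume that $R(x)$ is a twisting operator.

\begin{prop}\label{product}
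Assume {\rm(\ref{regular})}, and let $R(x)$ be any linear map such that
\begin{equation}\label{skew}
Y(v,x)u=E(x)T(x)(v\ot u)\qquad\text{for all }u\in U,\ v\in V.
\end{equation}
Then, in the notation {\rm(\ref{Tsum})},
\begin{equation}\label{main}
Y(u\cdot v,x)(u'\cdot v')
=\sum_ig_i(x)\,\bigl(Y(u,x)u^{i}\bigr)\cdot\bigl(Y(v^{i},x)v'\bigr).
\end{equation}
\end{prop}

\begin{proof}
First take the triple $(u,u',v')$. By (\ref{regular}), the series
$Y(Y(u,x)u',y)v'$ has no negative powers of $y$, so it lies in $K((x,y))$.
By re-expansion it equals $Y(u,x+y)Y(u',y)v'$. Setting $y=0$ we get
\begin{equation}\label{A}
Y(u,x)(u'\cdot v')=(Y(u,x)u')\cdot v'.
\end{equation}

Next take a triple $(u,v,w)$, where $w\in K$ is such that $Y(v,y)w$ is a
finite sum $\sum_ia^{i}\cdot b^{i}(y)$ with $a^{i}\in U$ and
$b^{i}(y)\in V((y))$. By (\ref{A}),
$$Y(u,x+y)Y(v,y)w=\sum_i\bigl(Y(u,x+y)a^{i}\bigr)\cdot b^{i}(y).$$
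By re-expansion, $Y(Y(u,x)v,y)w$ is the same sum with $y+x$ in place of
$x+y$. Setting $x=0$ we get
\begin{equation}\label{B}
Y(u\cdot v,y)w=\sum_i\bigl(Y(u,y)a^{i}\bigr)\cdot b^{i}(y).
\end{equation}
Since $Y(v,y)v'=\vac\cdot Y(v,y)v'$, a special case is
$Y(u\cdot v,y)v'=(e^{y\D}u)\cdot Y(v,y)v'$.

Finally take the triple $(v,u',v')$. By (\ref{skew}), this special case,
and (\ref{translation}),
\begin{align*}
Y(Y(v,x)u',y)v'&=\sum_ig_i(x)\,Y(u^{i}\cdot e^{x\D}v^{i},y)v'\\
&=\sum_ig_i(x)\,(e^{y\D}u^{i})\cdot Y(v^{i},y+x)v'.
\end{align*}
By re-expansion, $Y(v,x+y)Y(u',y)v'$ is the last sum with $x+y$ in place
of $y+x$. Setting $y=0$ we get
\begin{equation}\label{Cf}
Y(v,x)(u'\cdot v')=\sum_ig_i(x)\,u^{i}\cdot Y(v^{i},x)v'.
\end{equation}
Hence (\ref{B}) applies to $w=u'\cdot v'$, and the result is (\ref{main}).
\end{proof}

The universal property is now immediate:

\begin{thm}[{\cite[Theorem 2.7]{ls}}]\label{universal}
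Let $R(x)$ be a twisting operator, and let $\psi_1:U\to K$ and
$\psi_2:V\to K$ be homomorphisms of nonlocal vertex algebras such that
\begin{align*}
&Y(\psi_1(u),x)\psi_2(v)\in K[[x]],\\
&Y(\psi_2(v),x)\psi_1(u)=e^{x\D}Y(-x)(\psi_1\ot\psi_2)R(-x)(v\ot u)
\end{align*}
for all $u,v$. Then $\psi(u\ot v)=\psi_1(u)_{-1}\psi_2(v)$ defines the
unique homomorphism $U\ot_RV\to K$ extending $\psi_1$ and $\psi_2$.
\end{thm}

\begin{proof}
The hypotheses are (\ref{regular}) and (\ref{skew}). The map $\psi$
extends $\psi_1$ and $\psi_2$ by the vacuum axioms. It is a homomorphism
because the right side of (\ref{main}) is the image of (\ref{YR}) under
$\psi$. It is unique because $u\ot v=(u\ot\vac)\cdot(\vac\ot v)$ by
(\ref{uv}).
\end{proof}

\section{Characterization of twisted tensor products}

In this section we recover the twisting operator from a nonlocal vertex
algebra $K$ with subalgebras $U$ and $V$. We use the notation (\ref{E}),
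taking $\psi_1$ and $\psi_2$ to be the inclusions.

Following \cite{ek} and \cite{ls}, we call $K$ \emph{non-degenerate} if
for all $n\ge1$ the map
\begin{align*}
Z_n:\ K^{\ot n}\ot\C((x_1))\cdots((x_n))&\to K((x_1))\cdots((x_n)),\\
a^{1}\ot\cdots\ot a^{n}\ot f&\mapsto fY(a^{1},x_1)\cdots Y(a^{n},x_n)\vac
\end{align*}
is injective. We need only the following consequence:

\begin{lem}\label{injective}
Assume {\rm(\ref{regular})}. If $Z_2$ or $\psi$ is injective, then so is
$E(x)$.
\end{lem}

\begin{proof}
The map $E(x)$ is the restriction of $\psi\circ(1\ot e^{x\D})$ to a
subspace of $(U\ot V)((x))$, so it is injective if $\psi$ is. Suppose that
$Z_2$ is injective and $E(x)t(x)=0$. After multiplying by a power of $x$
we may assume $t(x)\in U\ot V\ot\C[[x]]$. By (\ref{shift}) and (\ref{E}),
$$Y(u,x_1)Y(v,x_2)\vac=e^{x_2\D}Y(u,x_1-x_2)v
=e^{x_1\D}E(x_2-x_1)(u\ot v).$$
Hence $Z_2(t(x_2-x_1))=0$, so $t(x_2-x_1)=0$. Now set $x_1=0$.
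\end{proof}

The following is the corrected form of Theorem 2.10 of \cite{ls}:

\begin{thm}\label{character}
Let $K$ be a nonlocal vertex algebra generated by subalgebras $U$ and $V$
that satisfy {\rm(\ref{regular})}. Suppose that for all $u,v$ there are
$k\ge0$ and finitely many $u^{i}\in U$, $v^{i}\in V$, $f_i\in\C((x))$ with
\begin{equation}\label{commute}
(x-y)^kY(v,x)Y(u,y)=(x-y)^k\sum_if_i(y-x)Y(u^{i},y)Y(v^{i},x).
\end{equation}
Assume that $K$ is non-degenerate, or that $\psi$ is injective. Then:

{\rm (a)} There is a unique linear map $R(x):V\ot U\to U\ot V\ot\C((x))$
such that
\begin{equation}\label{sim}
Y(v,x)Y(u,y)w\sim Y(y)(1\ot Y(x))R^{12}(y-x)(v\ot u\ot w)
\end{equation}
for all $u,v$ and all $w\in K$. This map is a twisting operator.

{\rm (b)} The map $\psi:U\ot_RV\to K$, $u\ot v\mapsto u_{-1}v$, is a
surjective homomorphism.

{\rm (c)} The map $\psi$ is an isomorphism if and only if $\ker\psi$ is
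stable under $\D\ot1$. This is the case if some $\omega\in U$ satisfies
$\omega_0=\D$ on $U$.
\end{thm}

\begin{proof}
Choosing a relation (\ref{commute}) for each pair of basis vectors, we get
a linear map satisfying (\ref{sim}). Let $R(x)$ be any such map, and write
$T(x)(v\ot u)=\sum_iu^{i}\ot v^{i}\ot g_i(x)$. The right side of
(\ref{sim}) is $\sum_ig_i(-y+x)Y(u^{i},y)Y(v^{i},x)w$. So Lemma
\ref{expand}(b), with $-y$ in place of $y$, gives
\begin{equation}\label{exact}
Y(v,x)Y(u,y)w=\sum_ig_i(x-y)Y(u^{i},y)Y(v^{i},x)w,
\end{equation}
provided that each $Y(u^{i},y)Y(v^{i},x)w$ lies in $K((x,y))$. By
(\ref{regular}) we may take $w=\vac$. Then setting $y=0$ gives
$$Y(v,x)u=\sum_ig_i(x)\,u^{i}\cdot e^{x\D}v^{i}=E(x)T(x)(v\ot u),$$
which is (\ref{skew}). As $E(x)$ is injective by Lemma \ref{injective},
$R(x)$ is unique, and the cases $u=\vac$ and $v=\vac$ give (\ref{H0}).
Moreover, formulas (\ref{A}) and (\ref{Cf}) are now available. It suffices
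to check (\ref{H1}) and (\ref{H2}) after applying $E(x)$ and $E(y)$
respectively, coefficientwise in the other variable.

By (\ref{skew}) and (\ref{A}),
$$Y(u^{i},y)Y(v^{i},x)u'=E(x)(Y(y)\ot1)T^{23}(x)(u^{i}\ot v^{i}\ot u'),$$
and the right side lies in $K((x,y))$. Thus (\ref{exact}) holds for
$w=u'$. By (\ref{skew}) it reads
$$E(x)T(x)(v\ot Y(u,y)u')
=E(x)(Y(y)\ot1)T^{23}(x)T^{12}(x-y)(v\ot u\ot u').$$
This proves (\ref{H1}).

For (\ref{H2}), change notation and write
$$T(y)(v'\ot u)=\sum_iu^{i}\ot v^{i}\ot g_i(y),\qquad
T(z)(v\ot u^{i})=\sum_ju^{ij}\ot v^{ij}\ot h_{ij}(z).$$
By (\ref{skew}), (\ref{Cf}) and (\ref{translation}),
\begin{align*}
Y(v,x+y)Y(v',y)u&=\sum_ig_i(y)\,Y(v,x+y)(u^{i}\cdot e^{y\D}v^{i})\\
&=\sum_{i,j}g_i(y)h_{ij}(x+y)\,u^{ij}\cdot e^{y\D}Y(v^{ij},x)v^{i}.
\end{align*}
By re-expansion, $Y(Y(v,x)v',y)u$ is the last sum with $y+x$ in place of
$x+y$. By (\ref{skew}) this reads
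$$E(y)T(y)(Y(v,x)v'\ot u)
=E(y)(1\ot Y(x))T^{12}(y+x)T^{23}(y)(v\ot v'\ot u).$$
This proves (\ref{H2}) and completes (a).

By Theorem \ref{universal}, $\psi$ is a homomorphism. Its image is a
subalgebra containing $U$ and $V$, which proves (b).

As $\D$ is a derivation of the product $a\cdot b$, the space $\ker\psi$ is
stable under $\D\ot1+1\ot\D$. If it is stable under $\D\ot1$, it is
therefore stable under $1\ot\D$. Then $E(x)t=\psi((1\ot e^{x\D})t)=0$ for
$t\in\ker\psi$, so $t=0$. The converse is trivial. Lastly, (\ref{A}) shows
that $\ker\psi$ is stable under $\omega_0\ot1$ for every $\omega\in U$.
This proves (c).
\end{proof}

We thus get an exact counterpart of the factorization theorem for
associative algebras, with no non-degeneracy assumption:

\begin{coro}
Let $U$ and $V$ be subalgebras of a nonlocal vertex algebra $K$. There
exist a twisting operator $R(x)$ and an isomorphism $U\ot_RV\to K$ that is
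the identity on $U$ and $V$ if and only if {\rm(\ref{regular})} and
{\rm(\ref{commute})} hold and $\psi$ is bijective.
\end{coro}

\begin{proof}
Sufficiency follows from Theorem \ref{character}. Conversely, let
$K=U\ot_RV$. By (\ref{uv}), condition (\ref{regular}) holds and $\psi$ is
the identity. We have $Y_R(u,y)=Y(u,y)\ot1$ and
$Y_R(v,x)w=(1\ot Y(x))T^{12}(x)(v\ot w)$, so (\ref{H1}) gives
(\ref{exact}) for every $w$. Multiplying by $(x-y)^k$, where $k$ is chosen
with $x^kg_i(x)\in\C[[x]]$ for all $i$, we get (\ref{commute}).
\end{proof}

\section{A counterexample to injectivity}

In this section we show that non-degeneracy does not force $\psi$ to be
injective. Let $K=\C[t_0,t_1,t_2,\dots]$ with the derivation
$\D t_j=t_{j+1}$. It is a commutative vertex algebra with $\vac=1$ and
$Y(a,x)b=(e^{x\D}a)b$.

\begin{prop}
With $U=V=K$, all the hypotheses of Theorem 2.10 of \cite{ls} hold, but
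$\psi$ is not injective.
\end{prop}

\begin{proof}
The subalgebras $U$ and $V$ generate $K$, condition (\ref{regular}) is
clear, and (\ref{commute}) holds because all vertex operators commute. The
map $\psi$ is ordinary multiplication, so it kills $t_0\ot1-1\ot t_0$.

It remains to see that $K$ is non-degenerate. Li \cite{li-qva2} proved
non-degeneracy for algebras with a basis of PBW type; here is a direct
argument for $K$. Let $\F=\C((x_1))\cdots((x_n))$. Then $K^{\ot n}\ot\F$
is the polynomial ring $\F[t_{ij}]$, where $t_{ij}$ is $t_j$ in the $i$-th
factor, and $Z_n$ is the $\F$-algebra homomorphism with
$$Z_n(t_{ij})=\sum_{m\ge0}t_{j+m}\,x_i^m/m!.$$
Let $\Phi\in\ker Z_n$, and choose $N$ so that $\Phi$ involves only the
$t_{ij}$ with $j<N$. Setting $t_m=0$ for $m\ge nN$ turns $Z_n(t_{ij})$
into the derivative $p^{(j)}(x_i)$ of $p(X)=\sum_{m<nN}t_mX^m/m!$. A
nonzero polynomial over $\F$ of degree less than $nN$ cannot vanish to
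order $N$ at the $n$ distinct points $x_1,\dots,x_n$. Hence the $nN$
linear forms $p^{(j)}(x_i)$, $j<N$, in the $nN$ variables $t_m$ are
linearly independent over $\F$. They are therefore algebraically
independent over $\F$ in
$\F[t_0,\dots,t_{nN-1}]\subset K((x_1))\cdots((x_n))$, and so $\Phi=0$.
\end{proof}

\begin{rem}
The proof of injectivity in \cite{ls} rests on the inclusion
$\ker\psi\subset\ker Y(x)$. This would follow from
$Y(u,x)v=e^{x\D}(u\cdot v)$, but the valid identity is
$Y(u,x)v=(e^{x\D}u)\cdot v$. In the example,
$Y(x)(t_0\ot1-1\ot t_0)=e^{x\D}t_0-t_0\ne0$. The condition in Theorem
\ref{character}(c) is exactly what the inclusion requires.
\end{rem}

\end{document}
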